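\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[lined,algoruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Incremental Low-High Orders of Directed Graphs:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a flow graph with start vertex $s$, a vertex $v$ dominates a vertex $w$ if $w$ cannot be reached from $s$ without passing through $v$. The dominator tree records this relation, and a low-high order is a preorder of the tree that proves it correct. Georgiadis, Giannis, Karanasiou and Laura showed that a low-high order can be maintained under edge insertions in $O(mn)$ total time, for $n$ vertices and $m$ edges. Their algorithms call an incremental dominators algorithm and linear-time static algorithms for divergent spanning trees and low-high orders. We prove the same theorem from the definitions, with none of these subroutines. A single operation, which moves a set of siblings up by one level, repairs both the tree and the order. The siblings are found and ordered by a graph search that alternates between rightward and leftward edges.
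\end{abstract}

\section{Introduction}

Let $G=(V,E,s)$ be a \emph{flow graph}, that is, a digraph together with a start vertex $s$. Call a vertex \emph{reachable} if some path leads to it from $s$. For reachable vertices $v$ and $w$, we say that $v$ \emph{dominates} $w$ if no path from $s$ to $w$ avoids $v$. The \emph{dominator tree} $D$ is the tree on the reachable vertices in which the ancestors of each vertex are its dominators. We write $d(v)$ for the parent of $v$ in $D$. This tree can be computed in almost linear time~\cite{LT} and, with more machinery, in linear time~\cite{AHLT,BGKRTW}.

A preorder $<$ of $D$ is a \emph{low-high order} of $G$ if every reachable $v\ne s$ satisfies one of two conditions: $(d(v),v)\in E$, or $v$ has reachable in-neighbors $u$ and $w$ with $u<v<w$ and $w$ not a descendant of $v$. Georgiadis and Tarjan~\cite{GT} introduced these orders as certificates for dominator trees, generalizing the directed $st$-numberings of Plehn~\cite{Plehn} and of Cheriyan and Reif~\cite{CR}. They computed such an order in linear time, and derived from it two \emph{divergent} spanning trees, whose paths from $s$ to any vertex meet only in dominators of that vertex.

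Now let $G$ grow by edge insertions, and let $n$ be its number of vertices and $m$ its final number of edges. Georgiadis, Italiano, Laura and Santaroni~\cite{GILS} maintain $D$ in $O(mn)$ total time. The main theorem of Georgiadis, Giannis, Karanasiou and Laura~\cite{GGKL} is that a low-high order can be maintained within the same bound. Subsequent work considers dynamic acyclic graphs~\cite{DAG}. For general graphs, the only proofs of the theorem that we know are the two in~\cite{GGKL}.

Both proofs first update $D$ with the algorithm of~\cite{GILS}, and rely on its characterization of the vertices whose parent changes. The shorter proof then runs the static algorithm of~\cite{GT} on a sparse subgraph. The longer one builds an auxiliary graph, finds two divergent spanning trees in it, and converts them into an order with a list-maintenance structure. Both restart from scratch when a vertex becomes reachable. Much of their difficulty thus lies in the static subroutines: linear-time dominators, the construction of divergent spanning trees from semidominators, and the conversion of those trees into a low-high order.

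In this paper we give a proof that needs none of these results and no data structures beyond lists and arrays. As long as a new edge $(x,y)$ is inconsistent with the current tree, we move $y$, and the siblings that $y$ can reach, up by one level. The one delicate point is the order of the moved vertices, since each must again be entered from both sides. Any search order from $y$ provides an edge from one side. We choose a search order in which no vertex comes after both an in-neighbor from its old left and an in-neighbor from its old right. One of its two old edges then serves the other side. The proof consists of a certificate lemma (Lemma~\ref{lemma:certificate}), this search (Lemma~\ref{lemma:zigzag}), and the analysis of one move (Lemma~\ref{lemma:lift}). The $O(mn)$ bound follows in Theorem~\ref{theorem:main}. We neither improve this bound nor make any claim about speed in practice.

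Several ingredients are borrowed. Lemma~\ref{lemma:certificate} restates a theorem of~\cite{GT}, and derived graphs are due to Tarjan~\cite{Tarjan}. Working upwards through the tree, charging scans to decreases in depth, and treating the edges out of a newly reachable vertex as insertions all appear in~\cite{GILS}. Placing the moved vertices beside a former ancestor comes from~\cite{GGKL}. Alternating between ascending and descending edges is the device of Yen's version of the Bellman--Ford algorithm~\cite{Yen}; see also~\cite{BE}. What we add is that this alternation, applied one level at a time, turns the old low-high order directly into a new one.

\section{Preliminaries}
\label{sec:preliminaries}

Digraphs may have loops and parallel edges. Let $T$ be a tree with root $s$ in which the children of each vertex are ordered from left to right. We write $t(v)$ for the parent of $v$, $C(v)$ for its list of children, and $T(v)$ for its set of descendants, including $v$. Let $<_\ell$ be the preorder of $T$ that visits children from left to right, and let $<_r$ be the preorder that visits them from right to left. In both orders $T(v)$ is an interval beginning with $v$. The two orders disagree on every pair of unrelated vertices, so
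\begin{equation}
\label{eq:ancestor}
v\in T(q) \quad\Longleftrightarrow\quad q\le_\ell v \ \text{ and }\ q\le_r v .
\end{equation}

Let $H$ be a digraph on the vertices of $T$; the edges of $T$ need not belong to $H$. An edge $(u,v)$ is \emph{low} if $u<_\ell v$ and \emph{high} if $u<_r v$. An edge can be both, and it is neither if $u\in T(v)$. We say that $H$ \emph{supports} $T$ if every vertex other than $s$ is entered by a low edge and by a high edge of $H$, possibly the same one. An edge $(u,v)$ is \emph{violating} if $v\ne s$ and $u\notin T(t(v))$. (Having no violating edges is the \emph{parent property} of~\cite{GT}.) If $v$ is a proper descendant of $q$, then $T(t(v))\subseteq T(q)$. Hence
\begin{equation}
\label{eq:entry}
\text{a non-violating edge that enters $T(q)$ from outside ends at $q$.}
\end{equation}

\begin{lemma}
\label{lemma:certificate}
Suppose that $H$ supports $T$ and has no violating edge. Then every vertex of $H$ is reachable from $s$, $T$ is the dominator tree of $H$, and $<_\ell$ is a low-high order of $H$.
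\end{lemma}
\begin{proof}
Walking backwards from $v$ along low edges gives a path from $s$ to $v$ that increases in $<_\ell$. High edges give one that increases in $<_r$. A dominator of $v$ lies on both paths, so it is an ancestor of $v$ by~\eqref{eq:ancestor}. Conversely, every ancestor of $v$ dominates $v$ by~\eqref{eq:entry}.

For $v\ne s$, let $(u,v)$ be low and $(w,v)$ high, so that $w\notin T(v)$. If $v<_\ell w$, then $u$ and $w$ are the in-neighbors that a low-high order requires. Otherwise $w$ is a proper ancestor of $v$ by~\eqref{eq:ancestor}. Since $(w,v)$ is not violating, $w=t(v)$.
\end{proof}

\section{Incremental low-high order}
\label{sec:incremental}

By Lemma~\ref{lemma:certificate}, it suffices to maintain a supported tree with no violating edges. Adding an edge between two tree vertices cannot destroy support, but the new edge may be violating. We first describe the search used in the repair, then the repair step, and finally the whole algorithm.

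\subsection{Zigzag search}

\begin{lemma}
\label{lemma:zigzag}
Let $F$ be a digraph on $\{1,\dots,c\}$, and let $A$ be the set of vertices reachable from a vertex $y$. Then $A$ can be listed as $a_1=y,a_2,\dots,a_k$ so that, for every $i>1$,
\begin{itemize}
\item[(a)] $a_i$ has an in-neighbor among $a_1,\dots,a_{i-1}$, and
\item[(b)] its in-neighbors among $a_1,\dots,a_{i-1}$ are all smaller than $a_i$ or all larger than $a_i$.
\end{itemize}
Computing the list takes $O(c)$ time plus two passes over the edges leaving each vertex of $A$.
\end{lemma}
\begin{proof}
We search in phases. Odd phases use only ascending edges, that is, edges $(u,v)$ with $u<v$. Even phases use only descending edges. Phase~1 finds $y$ and everything reachable from it by ascending edges. Phase $j\ge2$ starts from the vertices found in phase $j-1$, and continues from every new vertex that it finds. Let $S_j$ be the set of vertices first found in phase $j$, let $U_j=S_1\cup\dots\cup S_j$, and put $S_0=U_0=\emptyset$. We claim that
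\begin{equation}
\label{eq:closed}
\text{no ascending edge leaves $U_j$ if $j$ is odd, and no descending edge if $j$ is even.}
\end{equation}
This is clear for $j\le1$. For $j\ge2$, phase $j$ follows all edges of its kind from $S_{j-1}\cup S_j$, and those from $U_{j-2}$ stay in $U_{j-2}$ by induction. We stop after the first phase $j$ that finds nothing. Then no edge leaves $U_j=U_{j-1}$, so this set is $A$.

List $S_1$ in increasing order, then $S_2$ in decreasing order, then $S_3$ in increasing order, and so on. The list starts with $y=\min S_1$. Let $v\ne y$ belong to $S_j$, where $j$ is odd; the even case is symmetric. The search found $v$ from a smaller vertex of $S_{j-1}\cup S_j$, and that vertex is listed before $v$. This proves~(a). A larger in-neighbor of $v$ is not in $U_{j-1}$, by~\eqref{eq:closed}, and if it is in $S_j$ then it is listed after $v$. This proves~(b).

The edges leaving a vertex of $S_j$ are read only in phases $j$ and $j+1$. When the search is over, one pass through $1,\dots,c$ sorts all the sets $S_j$: we add each vertex of $A$ to the back of the list for its phase if the phase is odd, and to the front if it is even.
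\end{proof}

\subsection{Lifting affected vertices}

Let $H$ be a digraph on the vertices of $T$ in which every vertex is reachable from $s$, and let $e=(x,y)$ be a new edge between two of these vertices. We repair $T$ under the following invariant:
\begin{equation}
\tag{I}\label{eq:invariant}
\text{$H+e$ supports $T$, and no edge of $H$ is violating.}
\end{equation}

Suppose that $e$ is violating, and let $p=t(y)$. Then $x\notin T(p)$. Hence $p\ne s$, and by~\eqref{eq:ancestor} we have $x<_\ell p$ or $x<_r p$. The \emph{derived graph} $F_p$ has as vertices the children of $p$, numbered from left to right. For children $a$ and $b$, it has an edge $(a,b)$ for each edge of $H$ from a vertex of $T(a)$ to $b$. Apply Lemma~\ref{lemma:zigzag} to $F_p$ and $y$, obtaining $A=\{a_1,\dots,a_k\}$.

A \emph{lift} makes the vertices of $A$ children of $t(p)$, taking their subtrees along. It deletes them from $C(p)$ and replaces the entry $p$ of the list $C(t(p))$ by
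\[
a_1,\dots,a_k,\,p \quad\text{if } x<_\ell p,
\qquad\qquad
p,\,a_k,\dots,a_1 \quad\text{otherwise.}
\]

For example, let $H$ consist of the edge $(s,p)$, the edges $(p,i)$ for $i=1,2,3,5,6$, and the edges $(3,2)$, $(3,5)$, $(2,4)$, $(5,4)$, $(2,6)$. Let $C(p)$ be $1,\dots,6$, and insert $e=(s,3)$. The phases find $\{3,5\}$, $\{2,4\}$ and $\{6\}$. After the lift, $C(s)$ is $3,5,4,2,6,p$, and only $1$ remains below $p$. The breadth-first order $3,2,5,4,6$ would have left $4$ without a high edge.

\begin{lemma}
\label{lemma:lift}
A lift preserves~\eqref{eq:invariant}. Moreover, a low (resp., high) edge that enters a vertex outside $A$ remains low (resp., high).
\end{lemma}
\begin{proof}
Reversing all lists of children exchanges the two preorders and preserves properties (a) and~(b), so we may assume that $x<_\ell p$. Primes refer to the tree after the lift. Split $T(p)$ into the \emph{blocks} $X_i=T(a_i)$, for $1\le i\le k$, and $X_{k+1}=T'(p)$. In each preorder, the lift only rearranges the interval $T(p)$, and it keeps the order within each block. Afterwards
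\begin{equation}
\label{eq:blocks}
X_1<'_\ell X_2<'_\ell\dots<'_\ell X_{k+1}
\qquad\text{and}\qquad
X_{k+1}<'_r\dots<'_r X_2<'_r X_1 .
\end{equation}

An edge of $H$ can enter a block from outside only at its root, $a_i$ or $p$. For $X_1,\dots,X_k$ this is~\eqref{eq:entry}. An edge entering $X_{k+1}$ elsewhere than at $p$ would, again by~\eqref{eq:entry}, start in some $X_i$ with $i\le k$ and end at a child $b\notin A$ of $p$. Then $(a_i,b)$ would be an edge of $F_p$ leaving $A$, which is impossible.

\emph{No edge $(u,v)$ of $H$ becomes violating.} Let $v\ne s$. If $t'(v)\ne p$, then $u\in T(t(v))\subseteq T'(t'(v))$. If $t'(v)=p$, then $v$ is a non-root vertex of $X_{k+1}$, so $u\in X_{k+1}=T'(p)$.

\emph{Vertices outside $A$ keep their low and high edges.} The ends of an edge can change their relative order only if they lie in different blocks. If such an edge does not end in $A$, then it goes from a vertex of $T(p)$ to $p$, so it was neither low nor high.

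\emph{Every $a_i$ has a low and a high edge in $T'$.} By~\eqref{eq:blocks}, an edge from $X_j$ to $a_i$ is low in $T'$ if $j<i$, and high if $j>i$.

Consider first $a_1=y$. The edge $e$ is low, because $x$ precedes the whole interval $T(p)$ in $<_\ell$. A path of $H$ from $s$ to $y$ has an edge that enters $X_1$ from outside. This edge ends at $y$ and is not violating in $T$, so it starts in $T(p)\setminus X_1$. It is therefore high in $T'$.

Now let $i>1$. Property~(a) supplies a low edge. Let $(u,a_i)$ and $(w,a_i)$ be a low and a high edge in the old tree $T$. Both belong to $H$, since $a_i\ne y$, so $u,w\in T(p)\setminus X_i$. Suppose that $u\in X_j$ and $w\in X_h$ with $j,h<i$. Then $a_j$ and $a_h$ are in-neighbors of $a_i$ in $F_p$, with $a_j$ to the left of $a_i$ in $C(p)$ and $a_h$ to its right. This contradicts~(b). So one of the two edges starts in a block of index greater than $i$, and is high in $T'$.
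\end{proof}

\subsection{Algorithm}

We store $T$ by parent pointers and doubly linked lists of children, together with the position of each vertex in both preorders. The digraph $H$ consists of the vertices of $T$ and the edges of $G$ processed so far. An edge is processed once its tail is in $T$. Initially $T$ consists of $s$ alone and $G$ has no edges. If the input graph starts with some edges, we insert them first.

\begin{algorithm}[ht]
\DontPrintSemicolon
Add $f$ to $G$. Set $Q\leftarrow\{f\}$ if the tail of $f$ is in $T$, and $Q\leftarrow\emptyset$ otherwise.\;
\While{$Q\ne\emptyset$}{
  Remove an edge $e=(x,y)$ from $Q$.\;
  \eIf{$y$ is not in $T$}{
    Make $y$ the last child of $x$, and put the edges of $G$ that leave $y$ into $Q$.\;
  }{
    \lWhile{$e$ is violating}{perform a lift}
  }
  Add $e$ to $H$, and renumber $T$ in both preorders.\;
}
\caption{\textsf{InsertByLifting}$(f)$}
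\end{algorithm}

\begin{lemma}
\label{lemma:correct}
After each call of \textsf{InsertByLifting}, $T$ is the dominator tree of $G$ and $<_\ell$ is a low-high order of $G$.
\end{lemma}
\begin{proof}
We show that each iteration of the outer loop preserves the hypothesis of Lemma~\ref{lemma:certificate}, which holds initially. If $y$ is attached as a leaf, then $e$ is low, high and not violating, and no edge of $H$ changes status. Otherwise, all vertices of $H$ are reachable by Lemma~\ref{lemma:certificate}, and~\eqref{eq:invariant} holds. Each lift preserves~\eqref{eq:invariant} and decreases the depth of $y$. So the inner loop ends, and then $H+e$ supports $T$ and has no violating edge.

An edge enters $Q$ at most once: when it is inserted, or later when its tail joins $T$. Once $Q$ is empty, $H$ contains every edge of $G$ whose tail is in $T$. Thus $H$ is the subgraph of $G$ induced by the reachable vertices, and Lemma~\ref{lemma:certificate} applies.
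\end{proof}

\begin{theorem}
\label{theorem:main}
Under any sequence of edge insertions into an $n$-vertex flow graph, algorithm \textsf{InsertByLifting} maintains the dominator tree and a low-high order. If the final graph has $m\ge1$ edges, the total time is $O(mn)$ and the space is $O(m+n)$.
\end{theorem}
\begin{proof}
Correctness is Lemma~\ref{lemma:correct}, and the space bound is clear. Renumbering takes $O(n)$ time per edge. By~\eqref{eq:ancestor}, comparing $x$ with $p=t(y)$ in the two preorders tells us whether to lift, and to which side. The stored positions remain valid for this purpose, because every earlier lift for $e$ rearranged an interval that contains neither $x$ nor the current $p$.

Consider one lift, and let $W=T(a_1)\cup\dots\cup T(a_k)$. We number the children of $p$, but do not build $F_p$. When the search asks for the edges leaving a child $a$, we traverse $T(a)$ and report $(a,v)$ for each edge $(u,v)$ of $H$ with $u\in T(a)$ and $t(v)=p$. By Lemma~\ref{lemma:zigzag}, the lift takes time
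\[
O\Bigl(\,|C(p)\setminus A|+\sum_{u\in W}\bigl(1+\mathrm{outdeg}(u)\bigr)\Bigr),
\]
where degrees are taken in the final graph. The vertices of $C(p)\setminus A$ stay children of $p$ during the remaining lifts for $e$, which take place at proper ancestors of $p$. So the first term sums to at most $n$ per edge. For the second term, the lift decreases the depth of every vertex of $W$, and depths never increase. Each vertex therefore belongs to $W$ fewer than $n$ times overall. At most $m$ vertices are ever attached to $T$, and their out-degrees sum to at most $m$. So the second term sums to at most $2mn$.
\end{proof}

\section{Application to divergent spanning trees and path queries}
\label{sec:applications}

Applications of low-high orders also use the edges that witness the order. We can keep a low edge $\mathit{low}(v)$ and a high edge $\mathit{high}(v)$ entering each reachable $v\ne s$ within the same time bound. After each renumbering, we choose these two edges afresh for every vertex that has just received a new parent, by scanning its incoming edges in $H$. By Lemma~\ref{lemma:lift}, the choices at all other vertices remain valid. A vertex receives a new parent fewer than $n$ times, so the scans take $O(mn)$ time in total.

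This recovers the path queries of~\cite{GGKL}, by the construction of~\cite{GT}. The edges $\mathit{low}(v)$ form a spanning tree $B$ of the reachable vertices, and the edges $\mathit{high}(v)$ form a spanning tree $R$. Write $B[s,v]$ and $R[s,v]$ for their paths from $s$ to $v$. Let $v\le_\ell w$, and let $q$ lie on both $B[s,v]$ and $R[s,w]$. Then $q\le_\ell v\le_\ell w$ and $q\le_r w$. By~\eqref{eq:ancestor} the interval $T(q)$ contains $w$, and hence also $v$. So the two paths meet only in common dominators of $v$ and $w$; in the terminology of~\cite{GT}, $B$ and $R$ are \emph{strongly divergent}.

Similarly, let $v$ and $w$ be any reachable vertices such that $w$ does not dominate $v$. Then $v<_\ell w$ or $v<_r w$, and accordingly $B[s,v]$ or $R[s,v]$ avoids $w$. In both kinds of query, the paths are identified in constant time and reported in time proportional to their length.

\end{document}
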